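\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\CcI}{\mathcal C_c^\infty}
\newcommand{\Op}{\mathrm{Op}_h}
\newcommand{\Opb}{\mathrm{Op}_{\mathrm b}}
\newcommand{\WF}{\mathrm{WF}_h}
\newcommand{\WFb}{\mathrm{WF}_{\mathrm b,h}}
\newcommand{\Pb}{\Psi_{\mathrm b}}
\newcommand{\Pbc}{\Psi_{\mathrm{bc}}}
\newcommand{\ham}{\mathsf H}
\newcommand{\OO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title[Diffraction by conormal potentials]{A short proof of the diffraction theorems for conormal potentials}
\author{Claude}
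\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gannot and Wunsch proved that, for a Schr\"odinger operator whose potential is conormal to a hypersurface, semiclassical singularities follow generalized broken bicharacteristics, are weakened by transverse reflection, and follow ordinary bicharacteristics at glancing points. We give short proofs of all three theorems. They rest on two commutator estimates, neither of which is iterated, and use no paired Lagrangian distributions. The sharp gain $h^\alpha$ at reflection, proved by Gannot and Wunsch for $\alpha>1$, is obtained for every $\alpha>0$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}
Consider the operator
\[
P=-h^2\Delta_g+V
\]
on a Riemannian manifold $(X,g)$ of dimension $n$. The potential is real and belongs to the conormal class $I^{[-1-\alpha]}(Y)$, where $Y\subset X$ is a hypersurface and $\alpha>0$. The model is $V=x_+^\alpha$ with $Y=\{x=0\}$. Write $p=|\cdot|_g^2+V$ for the symbol of $P$, and $\Sigma=\{p=0\}$.

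This paper reproves the three main theorems of Gannot--Wunsch \cite{GW}, in their notation. In normal coordinates $(x,y)$ at $Y$, with dual variables $(\xi,\eta)$, the map
\[
\pi(x,y,\xi,\eta)=(x,y,\sigma,\eta),\qquad \sigma=x\xi,
\]
takes $T^*X$ to the b-cotangent bundle and forgets the normal momentum over $Y$. The set $\dot\Sigma=\pi(\Sigma)$ is the compressed characteristic set. The wavefront sets $\WF^s$ and $\WFb^s$, and generalized broken bicharacteristics (GBBs), are defined in Sections \ref{s:prelim}--\ref{s:bich}.

\begin{theo}[Propagation of singularities]\label{t:1}
Let $\alpha>0$ and $s\in\RR\cup\{+\infty\}$. For $u$ that is $h$-tempered in $H^1_{h,\mathrm{loc}}(X)$, let $\Omega$ be the complement of $\WFb^{-1,s+1}(Pu)$, and put $F=\WFb^s(u)\cap\Omega$. Then $F\subset\dot\Sigma$, and $F$ is a union of GBBs that are maximally extended in $\dot\Sigma\cap\Omega$.
\end{theo}

Two bicharacteristics $\gamma_\pm$ arrive at a point of transverse incidence. Their values at time zero are
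\[
\varpi_\pm=(0,y_0,\pm\xi_0,\eta_0)\in\Sigma,\qquad \xi_0\ne0 .
\]
A singularity that passes from one to the other is weakened by a factor $h^\alpha$.

\begin{theo}[Improvement at transverse reflection]\label{t:2}
Let $\alpha>0$, and let $s,r\in\RR\cup\{+\infty\}$ satisfy $s\le r+\alpha$. Assume that $u$ is $h$-tempered in $H^1_{h,\mathrm{loc}}(X)$, that $Pu\in L^2_{\mathrm{loc}}(X)$, and that $\WF^{s+1}(Pu)=\emptyset$. If $\varpi_+\in\WF^s(u)$, then for some $\ep>0$,
\[
\gamma_+((-\ep,0))\subset\WF^s(u)\quad\text{or}\quad\gamma_-((-\ep,0))\subset\WF^r(u).
\]
\end{theo}

When $\alpha>1$ the Hamilton vector field $\ham_p$ is continuous, and a singularity in the glancing set $\mathcal G$ follows one of its integral curves.

\begin{theo}[Improvement at glancing]\label{t:3}
Let $\alpha>1$ and $r\in\RR$. Assume that $u$ is $h$-tempered in $H^1_{h,\mathrm{loc}}(X)$, that $Pu\in L^2_{\mathrm{loc}}(X)$, and that $\WF^{r+1}(Pu)=\emptyset$. If $\varpi_0\in\Sigma\cap\WF^r(u)$ and $\pi(\varpi_0)\in\mathcal G$, then some bicharacteristic $\gamma$ with $\gamma(0)=\varpi_0$ satisfies $\gamma((-\ep,0))\subset\WF^r(u)$ for some $\ep>0$.
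\end{theo}

Theorems \ref{t:1} and \ref{t:3} are those of \cite{GW}. Theorem \ref{t:2} is proved there for $\alpha>1$, with the suggestion that $\alpha>0$ may suffice.

\subsection{A one-dimensional example}
For $V=x_+^\alpha-1$ near the origin of $\RR$ and $0<\alpha<1$, the reflection coefficient is asymptotic to a nonzero multiple of $h^\alpha$ \cite[Proposition 1.1]{GW}. Theorem \ref{t:2} is therefore sharp for these new values of $\alpha$.

The example also explains the exponent. Only the frequencies of $V$ of size at least $c/h$ can reverse the momentum. That part of $V$ has height $h^\alpha$ and width $h$, hence $L^1$ norm $\OO(h^{1+\alpha})$, and solving the equation costs one power of $h$.

\subsection{Related work}
The only earlier proof of these theorems that we know is the one in \cite{GW}, on which later applications such as \cite{WYZ} rely. It builds on de Hoop--Uhlmann--Vasy \cite{DUV}, Vasy \cite{Va} and Melrose--Sj\"ostrand \cite{MS}. Galkowski--Wunsch \cite{GaW} treat defect measures using only the basic calculus. They suggest that their methods could also give the finer estimates of \cite{GW}, but do not carry this out. For coefficients with no conormal structure, propagation along possibly non-unique bicharacteristics is studied by Rozendaal \cite{Ro}, following Bony, H\"ormander and Taylor. Our glancing estimate is an elementary semiclassical version of such results, with a smaller gain.

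Several ingredients below are borrowed. The use of b-commutators together with the Dirichlet form is from \cite{Va}, and the exponential cutoff goes back to \cite{MS}. From \cite{GW} we take the splitting of $V$ at frequency $1/h$, the use of an $L^\infty_xL^2_y$ energy estimate to reach the sharp exponent, and the observation that any positive gain suffices at glancing points.

Testing invariance of a closed set at maximum points is due to Bony \cite{Bo}. Related descriptions of propagation appear in work of Ivrii, Sj\"ostrand and Wakabayashi on hyperbolic problems. Lemma \ref{l:viab} is a known viability theorem, which we prove by the method of proximal aiming \cite[Chapter 4]{CLSW}.

\subsection{Strategy of proof}
The proof in \cite{GW} uses four positive commutator arguments, each with a two-parameter commutant and an iteration. It also needs separate constructions of GBBs at hyperbolic and glancing points, and a calculus of semiclassical paired Lagrangian distributions. Three observations remove most of this.

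First, to show that a wavefront set is a union of curves, it suffices to examine a point where a smooth function has a maximum on that set. The commutant can then be supported arbitrarily near that point, so all coefficients can be frozen there. One computation covers the hyperbolic and glancing cases of Theorem \ref{t:1}.

Second, we may lower $s$ until $u$ is regular to a slightly smaller order at the point in question. A remainder that gains any positive power of $h$ is then negligible. In Theorem \ref{t:3}, Taylor's formula provides such a remainder.

Third, Theorem \ref{t:2} follows from Theorem \ref{t:1}. A cutoff in the normal momentum produces a new approximate solution that is regular near $\varpi_-$. Any GBB carrying its singularities must therefore arrive along $\gamma_+$.

Sections \ref{s:prelim} and \ref{s:b} state the standard facts that we quote: the rules of the ordinary and b-calculi, and the regularity theory for smooth potentials. Section \ref{s:bich} contains the geometry. Theorem \ref{t:1} is proved in Section \ref{s:GBB}, and Theorems \ref{t:2} and \ref{t:3} in Section \ref{s:diff}.

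\section{Microlocal and semiclassical preliminaries}\label{s:prelim}

\subsection{Conormal distributions}
All our estimates are local near a point of $Y$. We take geodesic normal coordinates $z=(x,y)$, conjugate $P$ by $(\det g)^{1/4}$, cut off $u$, and extend the coefficients. None of this changes a wavefront set near that point. We may thus assume that $X=\RR^n$, that $Y=\{x=0\}$, and that
\[
P=D^2+\tilde P,\qquad \tilde P=\sum_{i,j\ge1}D_ig^{ij}D_j+V+h^2V_g,\qquad D=D_0=hD_x,\quad D_j=hD_{y_j}.
\]
Here $V_g$ is smooth and real, and $u$, $V$, $V_g$ and $g^{ij}-\delta^{ij}$ are supported in a fixed compact set. The symbol is $p=\xi^2+\tilde p(x,y,\eta)$, and $P$ is symmetric for Lebesgue measure. Unlabeled norms of functions are $L^2$ norms.

The hypothesis $V\in I^{[-1-\alpha]}(Y)$ means that the Fourier transform of $V$ in $x$ satisfies
\begin{equation}\label{e:V}
|\partial_\lambda^j\partial_y^\beta\hat V(\lambda,y)|\le C_{j\beta}\langle\lambda\rangle^{-1-\alpha-j}.
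\end{equation}
Fix $0<\theta<\min(\alpha,1)$. If $\alpha>1$, require also that $\theta<\alpha-1$.

\begin{lem}\label{l:V}
Each $(x\partial_x)^j\partial_y^\beta V$ is in $\mathcal C^{0,\theta}$, and $|x\partial_xV|\le C|x|^\theta$. If $\alpha>1$, then $V\in\mathcal C^{1,\theta}$.
\end{lem}
\begin{proof}
The bounds \eqref{e:V} are preserved by $x\partial_x$ and $\partial_y$, and give the H\"older estimates by Fourier inversion. The transform of $x\partial_xV$ is $-\partial_\lambda(\lambda\hat V)$, which has integral zero. Hence $x\partial_xV$ vanishes at $x=0$.
\end{proof}

\subsection{Semiclassical pseudodifferential operators}
We use the standard calculus \cite[Chapter 4]{Zw}, \cite[Appendix E]{DZ}, with left quantization $\Op$ and dual variable $\zeta=(\xi,\eta)$. A family is $h$-tempered in a space if its norm there is $\OO(h^{-N})$ for some $N$. A point of the fiber-compactified cotangent bundle is outside $\WF^s(u)$ if $\|Au\|=\OO(h^s)$ for some $A$ of order zero that is elliptic there.

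Away from $Y$ we quote the smooth theory \cite[Appendix E]{DZ}. Where $Pu$ is microlocally $\OO(h^s)$ in $H_h^{-1}$, the function $u$ is microlocally $\OO(h^s)$ in $H^1_h$ off $\Sigma$. Where $Pu$ is microlocally $\OO(h^{s+1})$, the set $\WF^s(u)$ is invariant under the flow of $\ham_p$.

The sets $\WF^s(u)$ increase with $s$ and are empty for $s\ll0$. The closure of their union is $\WF^\infty(u)$. In particular, if $s$ is finite and $\delta>0$, then
\begin{equation}\label{e:lower}
q\in\WF^s(u)\quad\Longrightarrow\quad q\in\WF^{s'}(u)\setminus\WF^{s'-\delta}(u)\ \text{ for some }s'\le s .
\end{equation}
The same remarks apply to the b-wavefront sets below.

\begin{lem}\label{l:taylor}
Let $a\in\CcI(\RR^{2n})$. If $c\in\mathcal C^{0,\theta}(\RR^n)$, then $[c,\Op(a)]=\OO(h^\theta)$ on $L^2$. If $c\in\mathcal C^{1,\theta}(\RR^n)$, then
\[
\tfrac ih[c,\Op(a)]=-\sum_j(\partial_{z_j}c)\,\Op(\partial_{\zeta_j}a)+\OO(h^\theta).
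\]
\end{lem}
\begin{proof}
The kernel of $\Op(a)$ is $\OO(h^{-n}\langle(z-z')/h\rangle^{-\infty})$, and its product with $z_j-z_j'$ is the kernel of $ih\Op(\partial_{\zeta_j}a)$. Apply Schur's test, using that $c(z)-c(z')$ is $\OO(|z-z'|^\theta)$ in the first case and $\nabla c(z)\cdot(z-z')+\OO(|z-z'|^{1+\theta})$ in the second.
\end{proof}

Both commutator arguments use the following commutant.

\begin{lem}\label{l:commutant}
Let $F\subset\RR^{m}$ be closed near $q_0\in F$. Let $\phi$ be a smooth real function such that $\phi|_F$ has a strict local maximum at $q_0$. For each small open $U\ni q_0$ there are real $a,b,c\in\CcI(U)$ with
\[
b(q_0)>0,\qquad a=cb,\qquad da=b^2\,d\phi+e,
\]
where the one-form $e$ has compact support in $U\setminus F$.
\end{lem}
\begin{proof}
Take a real $\psi\in\CcI(U)$ equal to $1$ near $q_0$. After adding a constant to $\phi$, we have $\phi(q_0)>0$ and $\phi<0$ on the compact set $F\cap\supp d\psi$. Let $\chi(t)=e^{-1/t}$ for $t>0$, and $\chi(t)=0$ otherwise. Then $\sqrt{\chi'}$ is smooth and $\chi=t^2\chi'$. Set $a=\psi^2\chi(\phi)$, $b=\psi\sqrt{\chi'(\phi)}$ and $c=\phi^2b$, so that $e=2\psi\chi(\phi)\,d\psi$.
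\end{proof}

\subsection{Energy estimates}
Write $\|\cdot\|_\nu$ for the norm of $L^\nu(\RR_x;L^2(\RR^{n-1}_y))$.

\begin{lem}\label{l:energy}
Let $R(x)$ be an absolutely continuous family of bounded self-adjoint operators on $L^2_y$. Suppose that $C^{-1}\le R(x)\le C$ and $\int\|R'(x)\|\,dx\le C$, uniformly in $h$. If $f$ vanishes for $x\ll0$ and $\|f\|_1<\infty$, then $(D^2-R)w=f$ has a unique solution vanishing for $x\ll0$, and
\[
\|w\|_\infty+\|Dw\|_\infty\le C'h^{-1}\|f\|_1 .
\]
\end{lem}
\begin{proof}
This is a linear ordinary differential equation with bounded coefficients, so it is uniquely solvable. With pairings in $L^2_y$, the energy $E=\|Dw\|^2+\langle Rw,w\rangle$ satisfies
\[
E'=\tfrac2h\operatorname{Re}\langle if,Dw\rangle+\langle R'w,w\rangle\le\tfrac2h\|f(x)\|E^{1/2}+C\|R'(x)\|E .
\]
Apply Gronwall's inequality to $E^{1/2}$.
\end{proof}

\section{Semiclassical b-pseudodifferential operators}\label{s:b}

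\subsection{The calculus and its wavefront set}
Fix $\kappa\in\CcI((-\frac12,\frac12))$ equal to $1$ near $0$. For a symbol $a$ of order $m$ in $(\sigma,\eta)$, compactly supported in $(x,y)$, set
\begin{equation}\label{e:Opb}
\Opb(a)w=(2\pi h)^{-n}\!\int e^{\frac ih(t\sigma+(y-y')\cdot\eta)}\kappa(t)a(x,y,\sigma,\eta)\,w((1-t)x,y')\,dt\,dy'\,d\sigma\,d\eta .
\end{equation}
This is the quantization used in \cite{GW}, written in the variables $\tilde x=(1-t)x$ and $\sigma=x\xi$. Modulo residual operators, which have order $-\infty$ and size $\OO(h^\infty)$, these operators form the class $\Pb^m$. The larger class $\Pbc^m$ is obtained by replacing $\partial_x$ with $x\partial_x$ in the symbol estimates. By Lemma \ref{l:V}, $V\in\Pbc^0$, and locally $\tilde P\in\Pbc^2$.

We use only the following general properties; see \cite[Sections 2--3]{Va}, \cite[Section 4]{DUV} and \cite[Appendix A]{HV}.
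\begin{enumerate}
\item[(B1)] Both classes are closed under products and adjoints, with the usual rules for principal symbols and microsupports. An operator with zero principal symbol is $h$ times an operator of one lower order. If $Q,A$ have principal symbols $c,a$, then $\frac ih[Q,A]$ has principal symbol $\ham_c^{\mathrm b}a$, where
\[
\ham^{\mathrm b}_c=(\partial_\sigma c)\,x\partial_x-(x\partial_xc)\,\partial_\sigma+\partial_\eta c\cdot\partial_y-\partial_yc\cdot\partial_\eta .
\]
\item[(B2)] If $G$ is elliptic on the microsupport of $A$, then $A=QG$ modulo a residual operator, with $Q$ in the same calculus.
\item[(B3)] An element of $\Pbc^0$ with principal symbol $c$ has norm at most $2\sup|c|+o(1)$ on $L^2$. Elements of $\Pb^0$ are also uniformly bounded on $H_h^{\pm1}$.
\end{enumerate}
These are the ordinary rules in the variables $(\log|x|,y)$, except for the $H_h^{\pm1}$ bounds, which follow from \eqref{e:DA} below and duality.

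Let $w$ be $h$-tempered in $H_h^k$, where $k\in\{-1,0,1\}$. A point $q$, possibly at fiber infinity, is outside $\WFb^{k,r}(w)$ if $\|Aw\|_{H_h^k}=\OO(h^r)$ for some $A\in\Pb^0$ elliptic at $q$. We write $\WFb^r=\WFb^{0,r}$. Away from $Y$ this is $\WF^r$.

If the microsupport of $Q\in\Pb^0$ misses $\WFb^{k,r}(w)$, then $Qw=\OO(h^r)$ in $H^k_h$ by (B2) and (B3). If it also misses $\WFb^{-k,r'}(w')$, then inserting a microlocal cutoff in front of $w'$ gives
\begin{equation}\label{e:pair}
\langle Qw,w'\rangle=\OO(h^{r+r'}).
\end{equation}
When $k=0$, both statements hold for $Q\in\Pbc^0$.

\begin{lem}[Freezing coefficients]\label{l:freeze}
Let $Q\in\Pbc^m$ have a continuous, $h$-independent principal symbol $c$. Given a finite point $q_0$ and $\ep>0$, there is a neighborhood $U$ of $q_0$ such that
\[
\|(Q-c(q_0))Bw\|\le\ep\|Bw\|+\OO(h^\infty)
\]
whenever $B=\Opb(b)$ with $b\in\CcI(U)$ and $w$ is $h$-tempered in $L^2$. The same holds in the ordinary calculus.
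\end{lem}
\begin{proof}
For small $U$ there is $\psi\in\CcI$ with $\psi=1$ near $\overline U$ and $|(c-c(q_0))\psi|\le\ep/4$. The operator $B-\Opb(\psi)B$ is residual. Apply (B3) to $(Q-c(q_0))\Opb(\psi)$.
\end{proof}

\subsection{Interaction with differential operators}
For $A=\Opb(a)$, write $A_x=\Opb(\partial_xa)$, $A_\sigma=\Opb(\partial_\sigma a)$, and so on.

\begin{lem}\label{l:D}
We have
\begin{equation}\label{e:DA}
\tfrac ih[D,A]=A_x+A_\sigma D,\qquad \tfrac ih[D_j,A]=A_{y_j}\quad(j\ge1).
\end{equation}
Moreover, $\WFb^{k-1,r}(D_jw)\subset\WFb^{k,r}(w)$ for $k=0,1$ and all $j\ge0$.
\end{lem}
\begin{proof}
Differentiate \eqref{e:Opb}. When $\partial_x$ falls on $w$ it produces a factor $1-t$, and integration by parts in $\sigma$ turns $-ta$ into $-ih\partial_\sigma a$. This gives the first identity, and the second is immediate. Now
\[
(A-ihA_\sigma)Dw=DAw+ihA_xw .
\]
The right side is $\OO(h^r)$ in $H_h^{k-1}$ if $\supp a$ misses $\WFb^{k,r}(w)$, and $A-ihA_\sigma$ is elliptic wherever $A$ is. The case $j\ge1$ is the same.
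\end{proof}

\section{Bicharacteristics}\label{s:bich}

\subsection{The characteristic set and the Hamilton flow}
Over $Y$, the set $\dot\Sigma$ consists of the points $q_0=(0,y_0,0,\eta_0)$ with $\tilde p(q_0)\le0$. The preimages of $q_0$ in $\Sigma$ are $\varpi_\pm=(0,y_0,\pm\xi_0,\eta_0)$, where $\xi_0^2=-\tilde p(q_0)$. A point of $\dot\Sigma$ is hyperbolic if it has two preimages in $\Sigma$, and belongs to $\mathcal G$ if it has one.

A bicharacteristic is an absolutely continuous integral curve of $\ham_p$. If $\xi_0\ne0$, we may use $x$ as the parameter near $\varpi_\pm$. Hamilton's equations on $\Sigma$ become
\[
\frac{d(t,y,\eta)}{dx}=\frac{(1,\partial_\eta\tilde p,-\partial_y\tilde p)}{2\xi},\qquad \xi^2=-\tilde p(x,y,\eta),
\]
with the sign of $\xi$ fixed. The right side is continuous and Lipschitz in $(y,\eta)$. Hence the curves $\gamma_\pm$ exist and are unique for all $\alpha>0$.

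\subsection{Generalized broken bicharacteristics}
A smooth function $f$ on $T^*X$ is $\pi$-invariant if $f=f_\pi\circ\pi$ for some function $f_\pi$. Equivalently, $f=f_0(y,\eta)+xf_1$ with $f_0,f_1$ smooth. By Lemma \ref{l:V}, $\ham_pf$ then extends continuously to $x=0$, with
\begin{equation}\label{e:Hf}
\ham_pf=2\xi f_1+\partial_\eta\tilde p\cdot\partial_yf_0-\partial_y\tilde p\cdot\partial_\eta f_0\quad\text{at }x=0 .
\end{equation}

\begin{defi}
A GBB is a continuous curve $\gamma$ in $\dot\Sigma$ such that, for every $t_0$ in its interval of definition and every real $\pi$-invariant $f$,
\begin{equation}\label{e:GBB}
\liminf_{t\to t_0}\frac{f_\pi(\gamma(t))-f_\pi(\gamma(t_0))}{t-t_0}\ge\min\{\ham_pf(\varpi):\varpi\in\Sigma,\ \pi(\varpi)=\gamma(t_0)\}.
\end{equation}
\end{defi}

This condition can be checked on each side of $t_0$, so GBBs can be concatenated. Applying it to $\pm f$ shows that a GBB is a bicharacteristic away from $Y$.

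\begin{lem}\label{l:hyp}
If a GBB $\gamma$ reaches the hyperbolic point $\pi(\varpi_\pm)$ at $t=0$, then it agrees with $\pi\circ\gamma_+$ or with $\pi\circ\gamma_-$ on some interval $(-\ep,0)$.
\end{lem}
\begin{proof}
For $f=x\xi$, the right side of \eqref{e:GBB} is $2\xi_0^2>0$. So $x\xi\ne0$ along $\gamma$ for small $t<0$. There $\gamma$ is a bicharacteristic on which $\xi$ has constant sign, and the uniqueness above applies.
\end{proof}

For $q=(x,y,\sigma,\eta)\in\dot\Sigma$, define the set of velocities
\begin{equation}\label{e:K}
K(q)=\bigl\{(2\tau,\ \partial_\eta\tilde p,\ -2\tilde p-x\partial_x\tilde p,\ -\partial_y\tilde p):\ \tau^2\le-\tilde p,\ x\tau=\sigma\bigr\}.
\end{equation}
Away from $Y$ this is the single vector $\pi_*\ham_p$. Over $Y$ it is the segment joining the velocities at $\varpi_+$ and $\varpi_-$. By Lemma \ref{l:V}, the family $K$ is locally bounded and has closed graph.

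For any family of sets $K(q)$, call a continuous curve $\gamma$ a \emph{trajectory of $K$} if, for every $t_0$, the distance from $(\gamma(t)-\gamma(t_0))/(t-t_0)$ to $K(\gamma(t_0))$ tends to zero as $t\to t_0$.

\begin{lem}\label{l:traj}
Every trajectory of \eqref{e:K} in $\dot\Sigma$ is a GBB.
\end{lem}
\begin{proof}
Away from $Y$ this is the chain rule. Suppose that $\gamma(0)=\pi(\varpi_\pm)$, and let $\xi(t)$ be the normal momentum of any preimage of $\gamma(t)$ in $\Sigma$. Every sequence $t\to0$ has a subsequence on which $\xi(t)$ tends to some $\xi_*\in\{\pm\xi_0\}$.

On this subsequence $x(t)/t\to2\xi_*$. If $\xi_0=0$, this follows from the first component of \eqref{e:K}. Otherwise it follows from the third, which gives $x(t)\xi(t)/t\to2\xi_0^2$. By \eqref{e:Hf}, the difference quotient of $f=f_0+xf_1$ therefore tends to $\ham_pf(0,y_0,\xi_*,\eta_0)$. This proves \eqref{e:GBB}.
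\end{proof}

\subsection{Curves in a closed set}
Let $F$ be a relatively closed subset of an open set $\Omega\subset\RR^m$. Let $K(q)$, $q\in F$, be a locally bounded family of nonempty convex sets with closed graph. We say that $K$ is \emph{tangent to $F$} if, whenever $\phi$ is smooth and $\phi|_F$ has a local maximum at $q$, the covector $d\phi(q)$ annihilates some vector in $K(q)$. It suffices to check strict maxima, since we may subtract $|\cdot-q|^2$ from $\phi$.

\begin{lem}\label{l:viab}
If $K$ is tangent to $F$ and $q_0\in F$, then there is a trajectory $\gamma:[-\ep,\ep]\to F$ of $K$ with $\gamma(0)=q_0$.
\end{lem}
\begin{proof}
Choose a closed ball $\mathcal B\subset\Omega$ of radius $3\rho$ about $q_0$, and a bound $M>0$ for $K$ on $F\cap\mathcal B$. Set $\ep=\rho/M$, $\delta=\ep/N$ and $z_0=q_0$.

Given $z_j$ with $|z_j-q_0|\le j\delta M\le\rho$, let $q_j$ be a nearest point of $F\cap\mathcal B$. It is interior to $\mathcal B$, so $-|\cdot-z_j|^2$ has a local maximum on $F$ at $q_j$. Hence some $v_j\in K(q_j)$ is orthogonal to $z_j-q_j$. Put $z_{j+1}=z_j+\delta v_j$. By Pythagoras' theorem,
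\[
|z_{j+1}-q_{j+1}|^2\le|z_{j+1}-q_j|^2\le|z_j-q_j|^2+\delta^2M^2 .
\]
Thus $|z_j-q_j|^2\le\ep\delta M^2$ for all $j\le N$.

The polygons through the $z_j$ at times $j\delta$ are $M$-Lipschitz. As $N\to\infty$, a subsequence converges uniformly to a curve $\gamma:[0,\ep]\to F$. Let $\mathcal N$ be a closed convex neighborhood of $K(\gamma(t_0))$. For $j\delta$ near $t_0$ and $N$ large, $q_j$ is near $\gamma(t_0)$, so $v_j\in\mathcal N$ by the closed graph property. By convexity, the difference quotients of $\gamma$ near $t_0$ lie in $\mathcal N$. So $\gamma$ is a trajectory. The same construction for $-K$ gives the curve on $[-\ep,0]$.
\end{proof}

\section{Propagation of singularities along GBBs}\label{s:GBB}

In this section $\alpha>0$ and $u$ is $h$-tempered in $H_h^1$.

\subsection{The elliptic region}
Let $s\in\RR$, and let $q_0$ be a point over $Y$, possibly at fiber infinity, with
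\begin{equation}\label{e:apriori}
q_0\notin\WFb^{1,s-1}(u)\cup\WFb^{-1,s}(Pu).
\end{equation}
We consider
\[
v=Bu,\qquad B=\Opb(b),
\]
where $b$ is a symbol of order zero supported in a small neighborhood $U$ of $q_0$. Write $I\approx J$ if, for each $\ep>0$,
\[
|I-J|\le\ep\|v\|^2+\OO(h^{2s})\quad\text{as }h\to0
\]
once $U$ is small enough. The required size of $U$ must not depend on the symbols chosen in it, but the constant in $\OO(h^{2s})$ may. In particular, $\OO(h^s)\|v\|\approx0$.

\begin{lem}\label{l:green}
Assume \eqref{e:apriori}. Then $\|v\|_{H^1_h}\le C_0\|v\|+\OO(h^s)$, where $C_0$ depends only on $P$. If $q_0$ is finite, then $\|Dv\|^2\approx-\tilde p(q_0)\|v\|^2$.
\end{lem}
\begin{proof}
Include the index $0$ in the metric, so that $g^{00}=1$, and expand
\[
[D_ig^{ij}D_j,B]=D_ig^{ij}[D_j,B]+D_i[g^{ij},B]D_j+[D_i,B]g^{ij}D_j .
\]
Each commutator supplies a factor $h$ and is microsupported in $U$. By Lemma \ref{l:D} and \eqref{e:apriori}, each term therefore sends $u$ to $\OO(h^s)$ in $H_h^{-1}$. So does $[V+h^2V_g,B]\in h\Pbc^{-1}$. Hence $Pv=\OO(h^s)$ in $H^{-1}_h$, and
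\[
\bigl|\,\|Dv\|^2+\langle\tilde Pv,v\rangle\bigr|=|\langle Pv,v\rangle|\le Ch^s\|v\|_{H^1_h}.
\]
Since $V$ is bounded, $\|v\|^2_{H^1_h}$ is at most a fixed multiple of $|\langle Pv,v\rangle|+\|v\|^2$. This gives the first claim, and then $\langle Pv,v\rangle\approx0$. The second claim follows from Lemma \ref{l:freeze} applied to $\tilde P$.
\end{proof}

\begin{prop}\label{p:ell}
For $s\in\RR$, we have $\WFb^{1,s}(u)\setminus\WFb^{-1,s}(Pu)\subset\dot\Sigma\cap\WFb^s(u)$.
\end{prop}
\begin{proof}
Away from $Y$ this is the smooth theory. Let $q_0$ lie over $Y$ and belong to the left side. By \eqref{e:lower} we may assume \eqref{e:apriori}. Take $b$ elliptic at $q_0$, so that $v$ is not $\OO(h^s)$ in $H^1_h$. By Lemma \ref{l:green}, however small $U$ is, there is a sequence $h\to0$ on which
\begin{equation}\label{e:seq}
h^s=o(\|v\|),\qquad\|v\|_{H^1_h}\le2C_0\|v\| .
\end{equation}
In particular $q_0\in\WFb^s(u)$.

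Suppose that $q_0$ is at fiber infinity. Near $\overline U$ write $1=c_0\sigma+\sum c_j\eta_j$, where $(c_0,\dots,c_{n-1})=(\sigma,\eta)/|(\sigma,\eta)|^2$. If $U$ is small, these coefficients are at most $\ep$. Cutting off and quantizing gives $\|v\|\le C\ep\|v\|_{H^1_h}+\OO(h^\infty)$ with $C$ independent of $\ep$. This contradicts \eqref{e:seq}.

Thus $q_0=(0,y_0,\sigma_0,\eta_0)$ is finite. For small $U$ we have $|x|\le\ep$ on $\supp v$, and Lemma \ref{l:freeze} applied to $xD$ gives
\[
(|\sigma_0|-\ep)\|v\|\le\|xDv\|+\OO(h^\infty)\le\ep\|v\|_{H^1_h}+\OO(h^\infty).
\]
So $\sigma_0=0$ by \eqref{e:seq}. Finally, the second part of Lemma \ref{l:green} forces $\tilde p(q_0)\le0$.
\end{proof}

\subsection{The hyperbolic and glancing regions}

\begin{prop}\label{p:tangent}
Let $s\in\RR$, and let $\Omega$ be an open set disjoint from $\WFb^{-1,s+1}(Pu)$. Then the family \eqref{e:K} is tangent to $F=\WFb^s(u)\cap\Omega$.
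\end{prop}
\begin{proof}
By Proposition \ref{p:ell}, $F=\WFb^{1,s}(u)\cap\Omega\subset\dot\Sigma$. Let $\phi|_F$ have a strict local maximum at $q_0$. If $q_0$ is not over $Y$, then $F$ contains the bicharacteristic through $q_0$, and $d\phi(q_0)$ annihilates its velocity. So let $q_0=\pi(\varpi_\pm)$.

Lowering $s$ shrinks $F$, and preserves the maximum as long as $q_0\in F$. By \eqref{e:lower} we may therefore assume that
\begin{equation}\label{e:half}
q_0\notin\WFb^{1,s-1/2}(u).
\end{equation}
Take $a,b,c$ from Lemma \ref{l:commutant}, and put $A=\Opb(a)$ and $v=Bu$. We evaluate
\[
I=\tfrac ih\langle[P,A]u,u\rangle=\tfrac ih\bigl(\langle Au,Pu\rangle-\langle Pu,A^*u\rangle\bigr)
\]
in two ways.

Both $A$ and $A^*$ have the form $\Opb(c)B+hR$ with $R\in\Pb^0$ microsupported in $U$. The hypothesis on $Pu$ thus gives $|I|\le Ch^s\|v\|_{H^1_h}+\OO(h^{2s})$. By Lemma \ref{l:green},
\begin{equation}\label{e:I0}
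I\approx0 .
\end{equation}

On the other hand, \eqref{e:DA} gives $\frac ih[D^2,A]=D(A_x+A_\sigma D)+(A_x+A_\sigma D)D$. In the last term we move one $D$ to the left of $A_\sigma$. By \eqref{e:DA}, \eqref{e:pair} and \eqref{e:half}, this changes $I$ by $\OO(h\cdot h^{2s-1})$. Hence
\begin{equation}\label{e:I1}
I=2\langle A_\sigma Du,Du\rangle+\langle A_xu,Du\rangle+\langle A_xDu,u\rangle+\langle\tfrac ih[\tilde P,A]u,u\rangle+\OO(h^{2s}).
\end{equation}
Each pairing has the form $\langle Qw,w'\rangle$ with $w,w'\in\{u,Du\}$. The principal symbol of $Q$ is $Za=b^2Z\phi+e(Z)$, where $Z$ is one of the continuous vector fields $\partial_\sigma$, $\partial_x$ and $\ham^{\mathrm b}_{\tilde p}$. Taking $\phi$ compactly supported, as we may, we have
\[
Q=B^*\Opb(Z\phi)B+\Opb(e(Z))+hR
\]
with $R\in\Pbc^0$ microsupported in $U$. By \eqref{e:pair}, the last two terms contribute $\OO(h^{2s})$: one because $\supp e$ misses $F$, the other by \eqref{e:half}. Also $BDu=Dv+\OO(h^{s+1/2})$ by \eqref{e:DA}. Lemmas \ref{l:freeze} and \ref{l:green} now give
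\[
\langle Qw,w'\rangle\approx Z\phi(q_0)\langle Bw,Bw'\rangle .
\]
Insert this in \eqref{e:I1}, and use \eqref{e:I0} and $\|Dv\|^2\approx\xi_0^2\|v\|^2$. With all derivatives evaluated at $q_0$, we obtain
\[
2\partial_x\phi\,\langle Dv,v\rangle+\bigl(2\xi_0^2\,\partial_\sigma\phi+\ham^{\mathrm b}_{\tilde p}\phi\bigr)\|v\|^2\approx0 .
\]

Since $q_0\in F$ and $b(q_0)>0$, the ratio $\|v\|/h^s$ is unbounded. Given $\ep>0$, we can therefore choose $U$ and $h$ so that the real number $\tau=\langle Dv,v\rangle/\|v\|^2$ satisfies
\[
\tau^2\le\frac{\|Dv\|^2}{\|v\|^2}\le\xi_0^2+\ep,\qquad\bigl|2\tau\,\partial_x\phi+2\xi_0^2\,\partial_\sigma\phi+\ham^{\mathrm b}_{\tilde p}\phi\bigr|\le\ep .
\]
A limit point of these $\tau$ as $\ep\to0$ gives a vector in $K(q_0)$ annihilated by $d\phi(q_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:1}}
For finite $s$, we have shown that $F\subset\dot\Sigma$ and that $K$ is tangent to $F$.

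For $s=\infty$, the set $F$ is the closure in $\Omega$ of the increasing union of the sets $F_j=\WFb^j(u)\cap\Omega$. So again $F\subset\dot\Sigma$. Suppose that $\phi|_F$ has a strict local maximum at $q_0$. For large $j$, let $q_j$ maximize $\phi$ on the intersection of $F_j$ with a small closed ball about $q_0$. Then $\phi(q_j)\to\phi(q_0)$, so $q_j\to q_0$. Thus $d\phi(q_j)$ annihilates a vector in $K(q_j)$ for large $j$, and in the limit the same holds at $q_0$. Hence $K$ is tangent to $F$ in this case too.

By Lemmas \ref{l:viab} and \ref{l:traj}, and the smooth theory away from $Y$, each point of $F$ is the midpoint of a GBB in $F$. By Zorn's lemma, extend this to a GBB that is maximal in $F$. Its interval is open, since otherwise we could concatenate. A proper extension in $\dot\Sigma\cap\Omega$ would include an endpoint of this interval. Its value there would lie in $F$, because $F$ is closed in $\Omega$, and this contradicts maximality. \qed

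\section{Diffractive improvements}\label{s:diff}

Fix $\varpi_\pm=(0,y_0,\pm\xi_0,\eta_0)\in\Sigma$, where $\xi_0=0$ is allowed. Put $q_0=\pi(\varpi_\pm)$ and $\mu_0=(0,y_0,\eta_0)$. The letter $T$ always denotes a tangential cutoff $\Op(\tau)$ with $\tau=\tau(x,y,\eta)\in\CcI$. For $w$ that is $h$-tempered in $L^2$, write
\[
w=\OO_\nu(h^r)
\]
if $\|Tw\|_\nu=\OO(h^r)$ for all $\tau$ supported in some fixed neighborhood of $\mu_0$. If $w=\OO_2(h^r)$, then $w=\OO_1(h^r)$ and $\varpi_\pm\notin\WF^r(w)$.

The hypothesis $\WF^{s+1}(Pu)=\emptyset$ says that $Pu=\OO(h^{s+1})$ in $L^2_{\mathrm{loc}}$. After the localization of Section \ref{s:prelim}, it gives $Pu=\OO_2(h^{s+1})$. By elliptic regularity for $\Delta_g$, it also makes $u$ $h$-tempered in $H_h^2$, which we assume from now on.

\subsection{Decomposing the potential}
We first replace $\tilde P+\xi_0^2$ by a small bounded operator. Let $\psi(x)$ and $\omega(y,\eta)$ be cutoffs with values in $[0,1]$, equal to $1$ near $0$ and $(y_0,\eta_0)$ respectively. With $G=\Op(\omega)$ acting in $y$, set
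\[
W(x)=\psi(x)\,G^*(\tilde P+\xi_0^2)G,\qquad L=D^2-\xi_0^2+W(x).
\]
Then $(L-P)w=\OO_2(h^\infty)$ for $w$ tempered in $H^2_h$, so $L$ and $P$ are interchangeable in $\OO_1$ and $\OO_2$ estimates.

Each $W(x)$ is self-adjoint on $L^2_y$. Since $\tilde p(\mu_0)=-\xi_0^2$, shrinking the cutoffs makes $\sup_x\|W(x)\|$ as small as we like for small $h$. Lemma \ref{l:V} and \eqref{e:V} give, uniformly in $h$,
\begin{equation}\label{e:W}
\|W'(x)\|\le C|x|^{\theta-1},\qquad\|\partial_\lambda^j\hat W(\lambda)\|\le C_j\langle\lambda\rangle^{-1-\alpha-j}.
\end{equation}
In particular $W$ is $\mathcal C^{0,\theta}$ in $x$. If $\xi_0\ne0$ and $\|W\|\le\xi_0^2/2$, then Lemma \ref{l:energy} applies to $L$.

Let $S$ belong to the algebra generated by $W$, tangential cutoffs, and multipliers $m(D)$ with $m$ a symbol of order zero. If $\tau'=1$ near $\supp\tau$, then
\begin{equation}\label{e:disj}
TS(1-T')=\OO(h^\infty)\quad\text{on }L^2 .
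\end{equation}
For the generators this follows from the calculus, applied with $x$ as a parameter in the case of $W$. For products, insert intermediate cutoffs. Consequently, for $\nu\in\{1,2\}$,
\begin{equation}\label{e:micro}
\|Sf\|_\nu\le Ch^k\|f\|_{\nu'}\text{ for all }f\in L^2,\quad w=\OO_{\nu'}(h^r)\quad\Longrightarrow\quad Sw=\OO_\nu(h^{r+k}).
\end{equation}

If $m\in\CC+S^{-2}(\RR)$, then $m(D)$ is a constant plus convolution with $h^{-1}\varphi(x/h)$, where $\varphi$ is bounded and rapidly decreasing. Young's inequality and the calculus in $y$ give the following operator bounds for every norm $\|\cdot\|_\nu$:
\begin{equation}\label{e:comm}
m(D)=\OO(1),\quad[W,m(D)]=\OO(h^\theta),\quad[T,m(D)]=\OO(h),\quad[T,W]=\OO(h).
\end{equation}

\begin{lem}\label{l:high}
Let $\chi,\tilde\chi\in\CcI(\RR)$, with $\tilde\chi=1$ near $\supp\chi'$. Then
\[
\|[W,\chi(D)](1-\tilde\chi(D))f\|_1\le Ch^{1+\alpha}\|f\|_\infty .
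\]
\end{lem}
\begin{proof}
Let $d>0$ be smaller than the distance from $\supp\chi'$ to $\supp(1-\tilde\chi)$, and let $\rho\in\CcI((-d,d))$ equal $1$ near $0$. Write $W=W_0+W_1$ with $\hat W_0(\lambda)=\rho(h\lambda)\hat W(\lambda)$.

Multiplication by $W_0$ shifts the momentum $\xi$ by less than $d$. Such a shift from $\supp(1-\tilde\chi)$ does not change the value of $\chi$. Hence $[W_0,\chi(D)](1-\tilde\chi(D))=0$.

By \eqref{e:W}, $\|W_1(x)\|\le Ch^\alpha$, and two integrations by parts in $\lambda$ give $x^2\|W_1(x)\|\le Ch^{\alpha+2}$. Thus $\int\|W_1(x)\|\,dx\le Ch^{1+\alpha}$. The multipliers are bounded in $\|\cdot\|_1$ and $\|\cdot\|_\infty$, so the estimate follows.
\end{proof}

\subsection{Elliptic estimates}

\begin{lem}\label{l:ell}
Let $r\in\RR$ and $\nu\in\{1,2\}$, and let $\chi\in\CC+\CcI(\RR)$ vanish near $\pm\xi_0$. If $P\chi(D)u=\OO_\nu(h^r)$, then $\chi(D)u=\OO_\nu(h^r)$.
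\end{lem}
\begin{proof}
Put $w=\chi(D)u$. By induction from temperedness, we may assume that $w=\OO_\nu(h^{r-1})$. Let $M=m(D)$, where $m\in S^{-2}(\RR)$ equals $(\xi^2-\xi_0^2)^{-1}$ on $\supp\chi$. Then choose $W$ so small that $MW$ has operator norm at most $\frac12$ for $\|\cdot\|_\nu$. Since $(1+MW)w=MLw$,
\[
(1+MW)Tw=TMLw+[MW,T]w .
\]
The first term on the right has norm $\OO(h^r)$ by \eqref{e:micro}. In the second, \eqref{e:disj} lets us replace $w$ by $T'w$, and $[MW,T]=\OO(h)$ by \eqref{e:comm}. Hence $\|Tw\|_\nu=\OO(h^r)$.
\end{proof}

\begin{lem}\label{l:tang}
Let $r\in\RR$. If $Pu=\OO_2(h^r)$ and neither $\varpi_+$ nor $\varpi_-$ is in $\WF^r(u)$, then $u=\OO_2(h^r)$.
\end{lem}
\begin{proof}
By induction we may assume that $u=\OO_2(h^{r-\theta})$. Choose $\chi$ vanishing near $\pm\xi_0$, with $1-\chi$ supported so close to these points that $(1-\chi(D))u=\OO_2(h^r)$. By \eqref{e:micro} and \eqref{e:comm},
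\[
L\chi(D)u=\chi(D)Lu+[W,\chi(D)]u=\OO_2(h^r).
\]
Now apply Lemma \ref{l:ell}.
\end{proof}

\subsection{Ordinary and b-wavefront sets}

\begin{lem}\label{l:compare}
Let $w$ be $h$-tempered in $L^2$, and let $r\in\RR\cup\{+\infty\}$.
\begin{enumerate}
\item If $w=\OO_2(h^r)$, then $q_0\notin\WFb^r(w)$.
\item If $q_0\notin\WFb^r(w)$, then $\varpi_\pm\notin\WF^r(w)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B=\Opb(b)$, where $b\in\CcI$ is supported close to $q_0$ and $b(q_0)\ne0$.

(1) Take $\tau=1$ near $\mu_0$ with $\|Tw\|=\OO(h^r)$. By \eqref{e:Opb}, $Bw(x)=\int\kappa(t)B(x,t)\,w((1-t)x)\,dt$. Here $hB(x,t)$ is a bounded family of pseudodifferential operators in $y$, whose symbols are supported near $(y_0,\eta_0)$ and vanish unless $x$ is small. If $\supp b$ is small enough, then $B(x,t)\bigl(1-T((1-t)x)\bigr)=\OO(h^\infty)$ uniformly. Hence $Bw=BTw+\OO(h^\infty)=\OO(h^r)$.

(2) Apply \eqref{e:Opb} to the plane wave $e^{i(x\xi+y\cdot\eta)/h}$. This shows that $B$ is the ordinary quantization of $\tilde b\circ\pi$, where $\tilde b=\kappa(-hD_\sigma)b$ equals $b+\OO(h^\infty)$ in the Schwartz space. For real $\chi\in\CcI(\RR)$ with $\chi(\pm\xi_0)=1$, we get
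\[
B\chi(D)=\Op\bigl((b\circ\pi)\,\chi(\xi)\bigr)+\OO(h^\infty).
\]
So $\chi(D)B^*$ is an ordinary pseudodifferential operator, elliptic at $\varpi_\pm$. By hypothesis $B^*w=\OO(h^r)$, and the claim follows.
\end{proof}

\begin{cor}\label{c:rays}
Let $\xi_0\ne0$ and $s\in\RR\cup\{+\infty\}$. Suppose that $v$ is $h$-tempered in $H_h^2$ and $Pv=\OO_2(h^{s+1})$. If $\WF^s(v)$ contains $\varpi_+$ or $\varpi_-$, then it contains $\gamma_+((-\ep,0))$ or $\gamma_-((-\ep,0))$ for some $\ep>0$.
\end{cor}
\begin{proof}
By Lemma \ref{l:compare}, $q_0\in\WFb^s(v)\setminus\WFb^{-1,s+1}(Pv)$. Apply Theorem \ref{t:1} and Lemma \ref{l:hyp}.
\end{proof}

\subsection{Improvement at hyperbolic points}
Here $\alpha>0$ and $\xi_0\ne0$. The next proposition separates the waves with momenta $\xi_0$ and $-\xi_0$.

\begin{prop}\label{p:split}
Let $s\in\RR$. Suppose that $Pu=\OO_2(h^{s+1})$ and that neither $\varpi_+$ nor $\varpi_-$ is in $\WF^{s-\alpha}(u)$. Then
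\[
P\chi(D)u=\OO_1(h^{s+1})
\]
for every $\chi\in\CcI(\RR)$ whose derivative vanishes near $\pm\xi_0$.
\end{prop}
\begin{proof}
Put $r=s-\alpha$. Lemma \ref{l:tang} gives $u=\OO_2(h^r)$. The equation then gives $(1+D^2)u=\OO_2(h^r)$, and applying $D(1+D^2)^{-1}$ shows that $Du=\OO_2(h^r)$. Now
\begin{equation}\label{e:LT}
[L,T]=-2ih\Op(\partial_x\tau)D-h^2\Op(\partial_x^2\tau)+[W,T].
\end{equation}
Hence $\|LTu\|_1=\OO(h^{r+1})$ when $\tau$ is supported near $\mu_0$. Lemma \ref{l:energy} applied to $Tu$ yields
\begin{equation}\label{e:Linf}
u=\OO_\infty(h^{s-\alpha}).
\end{equation}

We prove that $L\chi(D)u=\OO_1(h^k)$ for $k\le s+1$, for all $\chi$ as in the statement at once. For $k\ll0$ this is temperedness. Assume it for $k-\theta$. Given $\chi$, choose $\tilde\chi\in\CcI(\RR)$ equal to $1$ near $\supp\chi'$ and to $0$ near $\pm\xi_0$. The inductive hypothesis and Lemma \ref{l:ell} give $\tilde\chi(D)u=\OO_1(h^{k-\theta})$. Write
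\[
L\chi(D)u=\chi(D)Lu+[W,\chi(D)]\tilde\chi(D)u+[W,\chi(D)](1-\tilde\chi(D))u
\]
and apply \eqref{e:micro} to each term. The first is $\OO_1(h^{s+1})$ by hypothesis. The second is $\OO_1(h^k)$ by \eqref{e:comm}. The third is $\OO_1(h^{s+1})$ by Lemma \ref{l:high} and \eqref{e:Linf}. This closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Suppose first that $\varpi_+$ or $\varpi_-$ lies in $\WF^{s-\alpha}(u)$. This is automatic when $s=\infty$. By Corollary \ref{c:rays}, one of the two incoming rays lies in $\WF^{s-\alpha}(u)$. That set is contained in both $\WF^s(u)$ and $\WF^r(u)$, so we are done.

Otherwise Proposition \ref{p:split} applies. Let $u_+=\chi(D)u$, where $\chi\in\CcI(\RR)$ equals $1$ near $\xi_0$ and $0$ near $-\xi_0$. Choose $\tau=1$ near $\mu_0$ with $\|TLu_+\|_1=\OO(h^{s+1})$. Lemma \ref{l:energy} provides $w$ with
\[
Lw=TLu_+,\qquad\|w\|_\infty+\|Dw\|_\infty=\OO(h^s).
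\]
The function $v=T(u_+-w)$ is $h$-tempered in $H^2_h$, by the equation for $w$. Since $\tau=1$ near $\mu_0$, \eqref{e:disj} and \eqref{e:LT} give
\[
Lv=T(1-T)Lu_++[L,T](u_+-w)=\OO_2(h^\infty),\qquad v-u_+=\OO_2(h^s).
\]
By the second relation, $\WF^s(v)$ agrees with $\WF^s(u)$ near $\varpi_+$ and is empty near $\varpi_-$. By the first, Corollary \ref{c:rays} applies to $v$. The ray that it provides cannot be $\gamma_-$. Hence $\gamma_+((-\ep,0))\subset\WF^s(u)$ for small $\ep>0$.
\end{proof}

\subsection{Improvement at glancing points}
Here $\alpha>1$, so that $V\in\mathcal C^{1,\theta}$.

\begin{prop}\label{p:gl}
Let $s\in\RR$ and $\|u\|=\OO(h^{s-\theta/2})$. Let $\Omega\subset T^*\RR^n$ be an open set disjoint from $\WF^{s+1}(Pu)$. Then the family $\{\ham_p(\varpi)\}$ is tangent to $F=\WF^s(u)\cap\Omega$.
\end{prop}
\begin{proof}
Let $\phi\in\CcI$ be such that $\phi|_F$ has a strict local maximum at $\varpi$. Take $a,b,c$ from Lemma \ref{l:commutant}, put $A=\Op(a)$, $B=\Op(b)$ and $v=Bu$, and use $\approx$ as in Section \ref{s:GBB}. Any operator of norm $\OO(h^\theta)$ contributes $\OO(h^{2s})$ to a quadratic form in $u$.

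Since $A$ and $A^*$ both equal $\Op(c)B+\OO(h)$, the hypothesis on $Pu$ gives
\[
\bigl|\tfrac ih\langle[P,A]u,u\rangle\bigr|\le Ch^s\|v\|+\OO(h^{2s})\approx0 .
\]
Write $\ham_p=\sum_{j=0}^nf_j(z)Z_j$, where $f_0=1$, $Z_0=\ham_{p-V}$, and $f_j=\partial_{z_j}V$, $Z_j=-\partial_{\zeta_j}$ for $j\ge1$. The $Z_j$ are smooth and the $f_j$ are $\mathcal C^{0,\theta}$. Let $E$ quantize a function in $\CcI(U\setminus F)$ equal to $1$ on $\supp e$. Both parts of Lemma \ref{l:taylor} and the identity $Z_ja=b^2Z_j\phi+e(Z_j)$ give, modulo $\OO(h^\theta)$,
\[
\tfrac ih[P,A]=\sum_jf_j\Op(Z_ja)=\sum_j\bigl(B^*f_j\Op(Z_j\phi)B+E^*f_j\Op(e(Z_j))\bigr).
\]
The terms containing $E$ contribute $\OO(h^{2s})$, because $Eu$ and $\Op(e(Z_j))u$ are $\OO(h^s)$. In the others, freeze $Z_j\phi$ by Lemma \ref{l:freeze}, and freeze $f_j$ by continuity, since $v$ is supported in the projection of $U$. We obtain
\[
\ham_p\phi(\varpi)\,\|v\|^2\approx0 .
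\]
As $\|v\|/h^s$ is unbounded, $\ham_p\phi(\varpi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
Away from $Y$ this is the smooth theory, so let $\varpi_0=\varpi_\pm$ with $\xi_0=0$. By \eqref{e:lower}, choose $s\le r$ with
\[
\varpi_0\in\WF^s(u)\setminus\WF^{s-\theta/2}(u).
\]
Lemma \ref{l:tang} gives $\|Tu\|=\OO(h^{s-\theta/2})$ for some $\tau$ equal to $1$ near $\mu_0$. By \eqref{e:disj} and \eqref{e:LT}, we have $Tu-u=\OO_2(h^\infty)$ and $PTu=\OO_2(h^{s+1})$. So $\varpi_0$ has a neighborhood $\Omega$ that misses $\WF^{s+1}(PTu)$ and in which $\WF^s(Tu)$ agrees with $\WF^s(u)$.

Apply Proposition \ref{p:gl} to $Tu$, and then Lemma \ref{l:viab}. This gives an integral curve $\gamma:[-\ep,\ep]\to\WF^s(u)\subset\WF^r(u)$ of $\ham_p$ with $\gamma(0)=\varpi_0$. It lies in $\Sigma$, because $p$ is $\mathcal C^1$ and $\ham_pp=0$.
\end{proof}

\end{document}
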